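# Proportional Rankings in Metric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In proportional clustering, we choose $k$ centers so that every sufficiently large group of nearby voters has its share of centers close by. The standard algorithms need to know $k$, and their solutions for different $k$ need not be nested. We ask whether a single ranking of the candidates can be proportional, up to a constant factor, at every prefix. We show that it can, in every metric space, at the exact Droop quota, and in polynomial time. Every prefix is then a constant-factor approximation of the core, the $q$-core, individual fairness, and the transferable core.

Distances are not needed. The voters' rankings suffice if the voters are also the candidates, or if each candidate names her nearest voter. From the voters' rankings alone, we obtain a constant factor whenever the quota is raised by a factor of $1+\varepsilon$. The proofs treat selected candidates as debts, as does the dynamic Phragmén rule of Israel and Brill, and keep a separate ledger for every possible quota.

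## 1 Introduction

A city that builds libraries, an assembly that recruits members, and a platform that displays representative comments all choose a few points to stand for many. Often the choices are made one at a time, cannot be undone, and stop at a number that is unknown in advance. What is needed then is a *ranking* of the options whose top $k$ entries are representative for every $k$. Equivalently, the selection rule should be *committee monotone*.

For fixed $k$, proportional clustering (Chen et al., 2019) gives a well-developed answer. A group containing an $\ell/k$ fraction of the voters should have $\ell$ centers nearby, where "nearby" is measured against the group's own radius. Constant-factor guarantees are available even if voters only rank the candidates (Kalaycı et al., 2024; Kellerhals and Peters, 2024).

The demands for different $k$ conflict, however. Suppose two voters live at each end of a street and a fifth lives in the middle. A single facility should be central, but two facilities must go to the ends. A center placed for a large, loose group may thus be useless once smaller and tighter groups become entitled to centers of their own. Concatenating solutions for $k=1,2,4,\dots$ avoids the conflict, but may require groups to be four times larger before they are protected.

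The known ordinal guarantees face a further obstacle. They are derived through the axiom Rank-JR and its strengthenings, and Aziz et al. (2025) proved that no committee monotone rule satisfies Rank-JR. They suggested that proportionality for solid coalitions (PSC), which protects only groups in perfect agreement, may be the most that such rules can offer. This leaves the following question open.

> *Is constant-factor proportional representation in metric spaces compatible with committee monotonicity?*

Our analysis resembles the dynamic Phragmén rule of Israel and Brill (2021) for approval ballots. That rule records each selected candidate as a *debt* of her supporters and then ranks the remaining candidates. In a metric space there is no fixed set of supporters, since the voters who can fairly be charged for a center depend on the quota. We therefore keep one ledger of debts for each quota, and select a center that can be charged on all ledgers at once.

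**Our Contribution.** We

1. define a dynamic ranking rule for abstract systems of claims (Section 3);
2. bound its unmet claims by a debt argument (Section 4);
3. answer the question affirmatively in the settings below (Section 5); and
4. show that the best factor is strictly worse than for fixed $k$ (Section 6).

In the table, $n$ is the number of voters and $\rho$ is the factor of Definition 1. The factor for the core is at most $\rho+1$.

| Information available | Quota for the top $k$ | $\rho$ |
|---|---|---|
| All distances | $n/(k+1)$ | $9$ |
| Voters' rankings, when voters and candidates coincide | $n/(k+1)$ | $13$ |
| Voters' first choices and candidates' rankings | $n/(k+1)$ | $26$ |
| Voters' rankings and each candidate's nearest voter | $n/(k+1)$ | $112$ |
| Voters' rankings only | $(1+\varepsilon)\,n/(k+1)$ | $O(\varepsilon^{-1}\log\varepsilon^{-1})$ |

We do not determine whether the last row can be achieved with $\varepsilon=0$ and a constant factor. We also do not claim that the constants are optimal.

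**Related Work.** For fixed $k$, Chen et al. (2019) approximate the core within $1+\sqrt2$; see Cookson et al. (2026) for recent lower bounds. Related notions include individual fairness (Jung et al., 2020), the transferable core (Li et al., 2021), and the $q$-core (Ebadian and Micha, 2025). Kellerhals and Peters (2024) derive these from metric versions of justified representation, and Definition 1 is an approximate form of their axiom mPJR+.

Proportional rankings were introduced for approval ballots by Skowron et al. (2017). For ranked ballots, Aziz et al. (2025) achieve PSC at every prefix. Micha and Kizilkaya (2026) extend this to almost-solid coalitions, at the cost of one seat per disrupting candidate. Our guarantees do not depend on the number of such candidates.

The closest metric result we know is by Kalaycı and Micha (2026). They draw a sequence of panels from a population with known distances and prove guarantees for unions of initial panels. To our knowledge, their constant-factor guarantee for prefixes concerns one representative per coalition. Their procedure also gives everyone the same selection probability, which ours does not.

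Two ideas in our rules are borrowed. Passing repeatedly to the most underrepresented smaller set comes from the Solid Coalition Refinement rule of Aziz et al. (2025). Descending through geometrically shrinking balls comes from the online median algorithm of Mettu and Plaxton (2003). What we add is a condition on overlapping claims under which debts can be assigned at every quota, the claim systems that meet it, and a substitute for it when only voters' rankings are known.

## 2 Preliminaries

Let $N$ be a set of $n$ voters and $C$ a set of $m$ candidates, located in a common metric space with distance $d$. Several of them may share a location. For a point $z$ and $r\ge0$, write
$$B(z,r)=\{x\in C: d(z,x)\le r\},\qquad N(z,r)=\{i\in N: d(z,i)\le r\}.$$
Let $d^j(i,X)$ be the distance from $i$ to her $j$-th closest member of $X$, and let $d(i,X)=d^1(i,X)$.

The *ranking* of a point $z$ lists $C$ by non-decreasing distance from $z$, with ties broken arbitrarily. For nonempty $Y\subseteq C$, let $P_z(Y)$ be the shortest prefix of this ranking that contains $Y$. We use three facts throughout:

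- Every ball $B(z,r)$ is a prefix of the ranking of $z$.
- If $Y\subseteq B(z,r)$, then $P_z(Y)\subseteq B(z,r)$.
- Any two prefixes of the same ranking are nested.

**Definition 1.** A set $W\subseteq C$ is *$\rho$-proportional at quota $q$* if, for all $c\in C\setminus W$ and $r\ge 0$,
$$|N(c,r)|\le q\cdot\big(|W\cap B(c,\rho r)|+1\big).$$

In words, if more than $\ell q$ voters are within distance $r$ of an unselected candidate, then at least $\ell$ selected candidates are within distance $\rho r$ of that candidate. We aim for the Droop quota $q=n/(k+1)$, which also covers all groups of size at least $\ell n/k$.

**Proposition 2.** *Let $W$ be $\rho$-proportional at quota $q$, let $S\subseteq N$, and let $c\in C$.*

1. *(Core.) If $|S|>q$, then some $i\in S$ has $d(i,W)\le(\rho+1)\,d(i,c)$.*
2. *($q$-core.) If $X\subseteq C$ has size $\ell$, $|S|>\ell q$, and $1\le j\le\ell$, then some $i\in S$ has $d^j(i,W)\le(3\rho+1)\,d^j(i,X)$.*
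3. *(Individual fairness.) If voter $i$ is located at a candidate and $|N(i,r)|>q$, then $d(i,W)\le\rho r$.*
4. *(Transferable core.) If $|S|\ge\gamma q$ with $\gamma>1$, then $\sum_{i\in S}d(i,W)\le\big(1+\frac{\rho\gamma}{\gamma-1}\big)\sum_{i\in S}d(i,c)$.*

The proof is in Appendix A.

## 3 Dynamic Ranking Rules

Our rules map the set $W$ of candidates selected so far to a *recommendation* $w\in C\setminus W$. Following the recommendations from $W=\emptyset$ produces a ranking of $C$.

As in the model of Israel and Brill (2021), a decision maker may also select other candidates along the way. A *history* is any sequence of selections. A step of a history is *recommended* if it selects the current recommendation. The top $k$ of the ranking is a history with $k$ recommended steps and no others.

**Claims.** A *claim* $g$ consists of a set $S_g\subseteq N$ of voters and two sets of candidates $I_g\subseteq O_g$. The inner set $I_g$ is where we look for a new candidate. The outer set $O_g$ contains the candidates that count toward the claim. Given $W$, the claim is *live* if $I_g\not\subseteq W$, and its *priority* is
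$$\pi_W(g)=\frac{|S_g|}{|W\cap O_g|+1}.$$
A claim is *$q$-open* if it is live and its priority exceeds $q$. Two claims *meet* if they share a voter. As $W$ grows, a claim can cease to be $q$-open but cannot become $q$-open.

**Definition 3.** A finite family of claims is *regular* if, whenever $g$ and $h$ meet,
$$I_h\subseteq I_g\quad\text{or}\quad I_g\subseteq O_h .$$

**The descent rule.** Given a family of claims and a set $W\ne C$, proceed as follows.

1. Let $g$ be a live claim of maximum priority.
2. While some live claim $h$ has $I_h\subsetneq I_g$, replace $g$ by such a claim of maximum priority.
3. Recommend any candidate in $I_g\setminus W$.

If no claim is live, recommend any unselected candidate. Step 2 is repeated at most $m$ times, so the rule runs in time polynomial in $n$, $m$, and the number of claims.

**Example 1.** On the real line, place five voters at $-6,-6,0,6,6$ and six candidates at $\pm2,\pm3,\pm6$. For each candidate $c$ and each distance $r$ from $c$ to a voter, form the claim with voters $N(c,r)$, inner set $B(c,3r)$, and outer set $B(c,9r)$.

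The rule starts at a claim of all five voters, whose inner set is $C$. Among claims with a smaller inner set, the highest priority is $2$. It is attained by $c=\pm6$ with $r=0$, so the rule recommends, say, $-6$. The priority of the claims of all five voters then drops to $5/2$. The rule descends from one of them to the other pair of voters and recommends $6$.

## 4 Debts

Fix a family of claims and a quota $q>0$. Call a step that selects $w$ *$q$-payable* if, just before the step, there is a $q$-open claim $g$ such that $w\in O_h$ for every $q$-open claim $h$ that meets $g$. We call $g$ the *payer*.

**Lemma 4.** *Suppose a history contains $p$ steps that are $q$-payable, and some claim is $q$-open at its end. Then $(p+1)\,q<n$.*

*Proof.* Each voter starts without debt and may incur a debt of at most $1$. At every $q$-payable step we distribute a total debt of $q$, labeled with the selected candidate. Other steps create no debt. We maintain the following invariant.

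> $(\ast)$ If $h$ is $q$-open, then all debt of voters in $S_h$ is labeled with candidates in $O_h$.

Under $(\ast)$, the voters of a $q$-open claim $h$ owe at most $q\,|W\cap O_h|$ in total. Since $\pi_W(h)>q$, their unused capacity is at least
$$|S_h|-q\,|W\cap O_h|>q. \tag{1}$$

Consider a $q$-payable step that selects $w$ and has payer $g$. By (1), we can distribute a debt of $q$ among $S_g$ without exceeding any voter's limit. A claim $h$ that is $q$-open after the step was also $q$-open before it. If a voter of $h$ received new debt, then $h$ meets $g$, and so $w\in O_h$. Hence $(\ast)$ is preserved. Steps that create no debt preserve $(\ast)$ as well.

At the end, the total debt is $pq$. By (1), the unused capacity exceeds $q$. Therefore $n-pq>q$. ∎

The ledger in this proof depends on $q$, but the descent rule does not. Regularity makes a single recommendation payable on every ledger.

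**Theorem 5.** *Apply the descent rule to a regular family. After any history with $k$ recommended steps, every live claim has priority at most $n/(k+1)$.*

*Proof.* Let $q=n/(k+1)$, and suppose some claim is $q$-open at the end. Then it was $q$-open throughout. We show that every recommended step is $q$-payable, which contradicts Lemma 4.

Let $g_1,\dots,g_z$ be the claims visited in such a step, and let $w$ be the recommendation. The inner sets are nested, so $w$ belongs to all of them. The claim $g_1$ is $q$-open. Let $g$ be the last $q$-open claim in the sequence, and let $h$ be any $q$-open claim that meets $g$.

If $I_h\subsetneq I_g$, the rule would have moved from $g$ to a live claim of priority at least $\pi_W(h)>q$. This contradicts the choice of $g$. By regularity, therefore, either $I_g=I_h\subseteq O_h$ or $I_g\subseteq O_h$. In both cases $w\in O_h$, so $g$ is a payer. ∎

## 5 Proportional Representation

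It remains to construct claims that capture the demands of Definition 1. We do so with decreasing amounts of information. Since that definition is trivial when $N(c,r)=\emptyset$, we always assume $N(c,r)\ne\emptyset$.

### 5.1 Known Distances

**Theorem 6.** *There is a polynomial-time rule such that, after any history with $k$ recommended steps, the selected set is $9$-proportional at quota $n/(k+1)$.*

*Proof.* For each $c\in C$ and $r\in\{d(i,c):i\in N\}$, form the claim
$$S=N(c,r),\qquad I=B(c,3r),\qquad O=B(c,9r).$$
There are at most $nm$ claims. Suppose that $g=(c,r)$ and $h=(c',r')$ meet, so that $d(c,c')\le r+r'$.

- If $r'\le r/2$, every $x\in I_h$ has $d(c,x)\le r+4r'\le3r$. Hence $I_h\subseteq I_g$.
- If $r'>r/2$, every $x\in I_g$ has $d(c',x)\le r'+4r<9r'$. Hence $I_g\subseteq O_h$.

So the family is regular, and we apply the descent rule to it.

Now let $c\notin W$ and $r\ge0$. Let $r_0\le r$ be the largest distance from $c$ to a voter in $N(c,r)$. The claim $(c,r_0)$ is live and has voter set $N(c,r)$. Its outer set is contained in $B(c,9r)$. Theorem 5 gives the required inequality. ∎

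In particular, every prefix of the resulting ranking is a $10$-approximation of the core.

### 5.2 Ordinal Information

Rankings do not reveal whether one radius is half of another. We replace the tripling of a radius by an operation that uses only prefixes.

**Theorem 7.** *In each of the following settings there is a polynomial-time rule such that, after any history with $k$ recommended steps, the selected set is $\rho$-proportional at quota $n/(k+1)$.*

- *(a) $N=C$ and the voters' rankings are known, with $\rho=13$.*
- *(b) The voters' first choices and the candidates' rankings are known, with $\rho=26$.*
- *(c) The voters' rankings are known, and so is a nearest voter of each candidate, with $\rho=112$.*

*Proof.* In (a) and (b), let $\varphi(x)=x$ for each candidate $x$. In (c), let $\varphi(x)$ be the given nearest voter of $x$. In all three settings the ranking of $\varphi(x)$ is known. Write $Q_x=P_{\varphi(x)}$, and for nonempty $Y\subseteq C$ define
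$$Y^+=\bigcup_{x\in Y}Q_x(Y).$$
Then $Y\subseteq Y^+$, and $Y\subseteq Z$ implies $Y^+\subseteq Z^+$.

For each candidate $c$ and each nonempty prefix $Y$ of the ranking of $\varphi(c)$, form the claim
$$S=\{i\in N:\text{the first choice of }i\text{ is in }Y\},\qquad I=Y^+,\qquad O=\bigcup_{x\in Y}\big(Q_x(I)\big)^+.$$
There are at most $m^2$ claims, and each has $I\subseteq O$. We apply the descent rule to this family.

*Regularity.* Suppose $g$ and $h$ meet. The first choice $x$ of a shared voter lies in both $Y_g$ and $Y_h$. The sets $Q_x(I_h)$ and $Q_x(Y_g)$ are prefixes of one ranking, so they are nested.

- If $Q_x(I_h)\subseteq Q_x(Y_g)$, then $I_h\subseteq Y_g^+=I_g$.
- Otherwise $Y_g\subseteq Q_x(I_h)$, and so $I_g=Y_g^+\subseteq(Q_x(I_h))^+\subseteq O_h$.

*Distances.* Fix $c\notin W$ and $r\ge0$. By Theorem 5, it suffices to find a claim with $c\in I$, $N(c,r)\subseteq S$, and $O\subseteq B(c,\rho r)$. The first choices of the voters in $N(c,r)$ lie in $B(c,2r)$. In setting (a) they lie in $B(c,r)$, because each voter is at distance $0$ from her first choice.

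In (a) and (b), any $Z\subseteq B(z,t)$ satisfies $Q_x(Z)\subseteq B(x,2t)$ for all $x\in Z$. Hence
$$Z^+\subseteq B(z,3t). \tag{2}$$
Take $Y=B(c,t)$, with $t=r$ in (a) and $t=2r$ in (b). Then $c\in I$ and $N(c,r)\subseteq S$. By (2), $I\subseteq B(c,3t)$. For $x\in Y$ we get $Q_x(I)\subseteq B(x,4t)$, and (2) gives
$$(Q_x(I))^+\subseteq B(x,12t)\subseteq B(c,13t).$$

In (c), let $z$ be a voter and let $Z\subseteq B(z,t)$. Every $x\in Z$ has $d(x,\varphi(x))\le d(x,z)\le t$, so $d(z,\varphi(x))\le2t$. Thus $Q_x(Z)\subseteq B(\varphi(x),3t)$, and
$$Z^+\subseteq B(z,5t). \tag{3}$$
Let $u=\varphi(c)$. Since $N(c,r)\neq\emptyset$, we have $d(u,c)\le r$. Take $Y=B(u,3r)$, which contains $B(c,2r)$, so that $c\in I$ and $N(c,r)\subseteq S$. By (3), $I\subseteq B(u,15r)$. For $x\in Y$, the voter $\varphi(x)$ is within $6r$ of $u$, so $Q_x(I)\subseteq B(\varphi(x),21r)$. Applying (3) with $z=\varphi(x)$ gives
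$$(Q_x(I))^+\subseteq B(\varphi(x),105r)\subseteq B(c,112r).\qquad∎$$

### 5.3 Voters' Rankings Only

Without a nearest voter for each candidate, the operation $Y\mapsto Y^+$ is unavailable. A voter whose first choice lies in $Y$ may be far from every candidate, and her ranking then says little about distances near $Y$. A group can rely only on its own members' rankings. We compensate by using many nested sets in place of two, and by rounding priorities.

**Theorem 8.** *Let $\varepsilon>0$, $\delta=\varepsilon/(2+\varepsilon)$, and $L=\lceil\log_{1+\delta}(1/\delta)\rceil$. There is a rule that uses only the voters' rankings such that, after any history with $k$ recommended steps, the selected set is $4(L+2)$-proportional at quota $(1+\varepsilon)\,n/(k+1)$. For fixed rational $\varepsilon$, it runs in polynomial time.*

The transferable core is defined for coalitions enlarged by some factor $\gamma>1$. For this notion, Theorem 8 and Proposition 2 therefore give a constant factor for every fixed $\gamma$, by choosing $1+\varepsilon<\gamma$.

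**Ladders.** Let $J=L+2$. A *ladder* $g$ is a chain
$$\{c\}=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_J,$$
in which $Y_1,\dots,Y_J$ are prefixes of the ranking of a single voter. We regard it as a claim with $I_g=Y_0$, $O_g=Y_J$, and
$$S_g=\{i\in N:\ P_i(Y_t)\subseteq Y_{t+1}\text{ for all }0\le t<J\}.$$
The defining voter belongs to $S_g$, so priorities are positive. Every unselected candidate has a live ladder. There are at most $n\,m^{J+1}$ ladders.

**The ladder rule.** Call the integer powers of $1+\delta$ *grid quotas*. Given $W$, let the *window* consist of the $L$ largest grid quotas strictly below the maximum priority of a live ladder. The *level* of a live ladder is the number of quotas in the window that its priority exceeds.

Start at a live ladder $g$ of maximum priority, and repeat the following.

1. For $0\le s\le J-1$, let $p_s$ be the maximum level of a live ladder $h$ with $Y_{J-1}(h)\subsetneq Y_s(g)$. Set $p_s=0$ if there is none.
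2. Choose $s\le J-2$ with $p_s=p_{s+1}$.
3. If $p_s=0$, recommend the candidate in $Y_0(g)$ and stop. Otherwise replace $g$ by a ladder that attains $p_s$.

The sequence $p_0,\dots,p_{J-1}$ is non-decreasing and has $L+2$ terms in $\{0,\dots,L\}$, so step 2 is always possible. The set $Y_{J-1}$ shrinks strictly with each replacement, so the rule stops after at most $m$ rounds.

**Lemma 9.** *A recommended step of the ladder rule is $q$-payable for every $q$ in its window.*

*Proof.* Let $w$ be the recommendation. If $g$ is a visited ladder and $s$ is the index chosen there, then $w\in Y_s(g)$. This is clear for the last ladder. For earlier ones it follows by backward induction, since the successor $g'$ of $g$ satisfies $Y_{J-1}(g')\subseteq Y_s(g)$.

The first ladder is $q$-open. Let $g$ be the last visited ladder that is $q$-open, and let $s$ be its index. Suppose that a $q$-open ladder $h$ shares a voter $i$ with $g$, but $w\notin Y_J(h)$.

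The prefix $P_i(Y_s(g))$ contains $w$. The prefix $P_i(Y_{J-1}(h))$ does not, since it is contained in $Y_J(h)$. The two prefixes are nested, so
$$Y_{J-1}(h)\subseteq P_i(Y_{J-1}(h))\subsetneq P_i(Y_s(g))\subseteq Y_{s+1}(g).$$
Hence $p_s=p_{s+1}$ is at least the level of $h$, which is positive. The rule therefore moves from $g$ to a live ladder whose level is at least that of $h$. That ladder is $q$-open, contradicting the choice of $g$. So $g$ is a payer. ∎

*Proof of Theorem 8.* Let $W\ne C$ be the selected set, and let $\pi$ be the maximum priority of a live ladder. Extend the history by one more recommended step. For a grid quota $q$, let $T(q)$ count the recommended steps of the extended history that begin with some $q$-open ladder.

Put $q'=(1+\delta)^Lq$, so that $q'\ge q/\delta$. If a step is counted by $T(q)$ but not by $T(q')$, then $q$ lies in its window. By Lemma 9, the step is $q$-payable.

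If $T(q)\ge1$, apply Lemma 4 to the part of the history before the last step counted by $T(q)$. That part contains at least $T(q)-1-T(q')$ steps that are $q$-payable, and a ladder is $q$-open at its end. Therefore
$$T(q)<\frac nq+T(q').$$
This also holds when $T(q)=0$. Since $T$ vanishes on quotas of at least $n$, iterating gives
$$T(q)<\frac nq\sum_{j\ge0}\delta^j=\frac{n}{(1-\delta)\,q}.$$

Now let $q$ be the largest grid quota strictly below $\pi$. All $k+1$ recommended steps begin with a $q$-open ladder, so $T(q)=k+1$. Hence
$$\pi\le(1+\delta)\,q<\frac{1+\delta}{1-\delta}\cdot\frac n{k+1}=(1+\varepsilon)\,\frac n{k+1}. \tag{4}$$

Finally, fix $c\notin W$, $r\ge0$, and a voter $u\in N(c,r)$. Define
$$Y_0=\{c\},\qquad Y_t=B\big(u,(4t-1)r\big)\quad\text{for }1\le t\le J.$$
These sets form a live ladder $g$. Every $i\in N(c,r)$ is within $2r$ of $u$. Thus $P_i(Y_0)\subseteq B(i,r)\subseteq Y_1$, and for $1\le t<J$,
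$$P_i(Y_t)\subseteq B\big(i,(4t+1)r\big)\subseteq Y_{t+1}.$$
So $N(c,r)\subseteq S_g$. Moreover, $O_g=Y_J\subseteq B(c,4Jr)$. Applying (4) to $g$ completes the proof. ∎

## 6 The Cost of Committee Monotonicity

For a single value of $k$, the ball-growing arguments of Kellerhals and Peters (2024) and Chen et al. (2019) apply with the Droop quota. They give $\rho=2$ and a core factor of $1+\sqrt2$, respectively. Neither value is attainable by a ranking, even on a line with known distances.

**Proposition 10.** *For every ranking of the candidates in Example 1, there is a $k\in\{1,2\}$ with the following two properties.*

- *The top $k$ is not $\rho$-proportional at quota $n/(k+1)$ for any $\rho<3$.*
- *More than $n/(k+1)$ voters can all reduce their distance by a factor of at least $3$ by switching to a common candidate.*

*Proof.* Suppose the top two are not $-6$ and $6$. Then two voters are located at an unselected candidate. Since $2>5/3$, both properties hold for $k=2$.

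Otherwise, by symmetry, the first candidate is $-6$. Consider the voters at $0,6,6$, and note that $3>5/2$. They are within distance $3$ of the candidate at $3$, whose distance to $-6$ is $9$. By switching to the candidate at $2$, they reduce their distances from $6,12,12$ to $2,4,4$. Both properties hold for $k=1$. ∎

## 7 Conclusion

Constant-factor proportional representation in metric spaces is compatible with committee monotonicity. It requires no increase in the quota when distances are known, when voters and candidates coincide, or when candidates supply a small amount of ordinal information. From voters' rankings alone, an arbitrarily small constant-factor increase suffices. All of our guarantees survive interventions by a decision maker, with $k$ counting the recommendations that were followed.

Two questions remain. The first is whether voters' rankings alone admit a constant factor at the exact quota. By Theorem 7(c), a negative answer would have to exploit uncertainty about which voter is nearest to each candidate. The second is the optimal value of $\rho$ with known distances, which lies between $3$ and $9$.

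## A Additional Details on Section 2

We prove Proposition 2. The arguments are of the kind used by Kellerhals and Peters (2024) and are included for completeness. We use the following consequence of Definition 1, which holds trivially when $c\in W$:
$$|N(c,r)|>q\quad\Longrightarrow\quad W\cap B(c,\rho r)\neq\emptyset. \tag{5}$$

*Part 1.* Let $i$ be a member of $S$ farthest from $c$, and let $r=d(i,c)$. Then $S\subseteq N(c,r)$, and (5) gives $d(i,W)\le(\rho+1)r$.

*Part 2.* Let each voter in $S$ mark her $j$ closest members of $X$. There are more than $j\ell q$ marks, so some $x\in X$ is marked by a set $S'$ of more than $jq$ voters. Choose $i\in S'$ to maximize $r=d^j(i,X)$. All of $S'$ is within $r$ of $x$.

If every candidate marked by $i$ is in $W$, then $d^j(i,W)\le r$. Otherwise $i$ marked some $y\notin W$. We have $d(x,y)\le2r$, so $S'\subseteq N(y,3r)$. By Definition 1, at least $j$ members of $W$ lie in $B(y,3\rho r)$. Hence $d^j(i,W)\le(3\rho+1)r$.

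*Part 3.* Apply (5) to the candidate at the location of $i$.

*Part 4.* Let $r$ be the distance from $c$ to the $(\lfloor q\rfloor+1)$-th closest member of $S$. By (5), $d(i,W)\le d(i,c)+\rho r$ for every $i\in S$. At least $|S|-q\ge(1-1/\gamma)|S|$ members of $S$ are at distance at least $r$ from $c$. Thus
$$|S|\,r\le\frac{\gamma}{\gamma-1}\sum_{i\in S}d(i,c).$$
Summing the bound on $d(i,W)$ over $S$ proves the claim. ∎
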